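\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\def\eod{\vrule height 6pt width 5pt depth 0pt}
\newenvironment{proof}{\noindent {\bf Proof:} \hspace{.2em}}
                      {\hspace*{\fill}{\eod}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\GTS}{\mathsf{GTS}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\nhalf}{\lfloor n/2 \rfloor}

\begin{document}

\title{A short proof of the monotonicity of Laplacian immanantal
polynomials on the $\GTS$ poset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it {\bf Abstract:} Let $\sL_T^q$ be the $q$-Laplacian of a tree $T$ with
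$n$ vertices. Nagar and Sivasubramanian proved that the coefficients of
every immanantal polynomial of $\sL_T^q$ are monotone on the generalized
tree shift poset $\GTS_n$, coefficientwise in $q^2$. We give a short,
self-contained proof, in which one $2 \times 2$ matrix with non-negative
coefficients replaces their injections between vertex orientations. The
proof also yields the cases of equality.}

\section{Introduction}
\label{sec:intro}

Csikv\'ari's generalized tree shift \cite{csikvari1,csikvari2} arranges the
unlabelled $n$-vertex trees in a poset $\GTS_n$, with the path $P_n$ at the
bottom and the star $S_n$ at the top. He proved that a shift never increases
the absolute value of a coefficient of the Laplacian characteristic
polynomial. Our aim is a short proof of the following extension of this
fact, which is \cite[Theorem 1]{ns-gts}.

\begin{theorem}[Nagar and Sivasubramanian]
\label{thm:main}
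For a tree $T$ on $n$ vertices with $q$-Laplacian $\sL_T^q$ and for
$\lambda \vdash n$, write
\begin{equation}
\label{eqn:coeffs}
d_{\lambda}(xI - \sL_T^q) = \sum_{r=0}^n (-1)^r c_{\lambda,r}^{T}(q)\, x^{n-r}.
\end{equation}
If $T_2$ covers $T_1$ in $\GTS_n$, then
$c_{\lambda,r}^{T_1}(q) - c_{\lambda,r}^{T_2}(q) \in \RR^+[q^2]$
for every $\lambda \vdash n$ and every $0 \leq r \leq n$.
\end{theorem}

Here $\RR^+[\,\cdots]$ denotes the polynomials in the listed variables whose
coefficients are non-negative. The $q$-Laplacian is
$\sL_T^q = I + q^2(D-I) - qA$, where $A$ and $D$ are the adjacency matrix and
the diagonal degree matrix of $T$. At $q=1$ it is the usual Laplacian. A
partition $\lambda \vdash n$ indexes an irreducible character
$\chi_{\lambda}$ of the symmetric group $\SSS_n$ (see Sagan \cite{sagan}),
and the corresponding immanant of an $n \times n$ matrix $Z = (z_{i,j})$ is
$$d_{\lambda}(Z) = \sum_{\psi \in \SSS_n} \chi_{\lambda}(\psi)
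\prod_{i=1}^n z_{i,\psi(i)}.$$

Theorem \ref{thm:main} refines the bounds
$c_{\lambda,r}^{S_n}(1) \leq c_{\lambda,r}^{T}(1) \leq c_{\lambda,r}^{P_n}(1)$
of Chan, Lam and Yeo (see \cite[Theorem 3]{ns-gts}). For the determinant,
these bounds were also obtained by Zhou and Gutman \cite{zhou-gutman} and by
Mohar \cite{mohar}. The proof in \cite{ns-gts} builds on the vertex
orientations of Chan and Lam \cite{chan-lam-hook}. It expresses
$c_{\lambda,r}^T(q)$ through a statistic on partial orientations, and then
constructs an injection that preserves the statistic. The construction treats
three families of vertex subsets, and the last family needs nine cases and
five algorithms. The later extensions to other symmetric functions
\cite{ns-gmf} and to bipartite graphs \cite{nagar-bipartite} quote or adapt
this injection. We know of no other proof of Theorem \ref{thm:main}.

Our proof is closest to the algebraic method that is known for determinants.
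Csikv\'ari's General Lemma \cite[Theorem 5.1]{csikvari2} writes the change of
a suitable graph polynomial under a shift as a product with three main
factors. Nagar \cite{nagar-eigen} applied it to $\det(xI - \sL_T^q)$ in order
to study eigenvalues. This method was set aside in \cite{ns-gts} because
immanants are not multiplicative over direct sums. We avoid that obstacle by
letting a variable $y$ stand in for the character until the last step. All
immanantal polynomials of $\sL_T^q$ are linear images of a single weighted
matching polynomial $F_T$, and $F_{T_1} - F_{T_2}$ has a factorization of
Csikv\'ari's type, which we derive directly. The main new observation is that
the factors obey recurrences with no minus sign, so that their positivity is
immediate. We also use a character inequality of Chan and Lam
\cite{chan-lam-binom}, and we include its proof.

Section \ref{sec:poset} describes the shift by two operations on rooted
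trees. Section \ref{sec:matchings} defines $F_T$ and finds the effect of
these operations on it. Theorem \ref{thm:main} is proved in Section
\ref{sec:proof}. As a by-product, Section \ref{sec:equality} determines when
equality holds.

\section{The poset $\GTS_n$}
\label{sec:poset}

\begin{definition}[Csikv\'ari]
\label{def:shift}
Suppose that vertices $u$ and $v$ of a tree $T_1$ are joined by a path with
$m \geq 1$ edges, all of whose interior vertices have degree $2$. Replace
each edge $\{v,z\}$ that is not on this path by $\{u,z\}$. The resulting tree
$T_2$ is a {\rm generalized tree shift} of $T_1$. One tree lies above another
in $\GTS_n$ if it can be reached from the other by a sequence of shifts.
\end{definition}

If $u$ or $v$ is a leaf, the shift gives an isomorphic tree. Otherwise it
creates one more leaf. Hence $\GTS_n$ is a poset, and every covering relation
is given by a single shift.

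Let $\bullet$ be the rooted tree with one vertex. For rooted trees $H$ and
$K$, we use the following operations.
\begin{enumerate}
\item $H \cdot K$ is formed from disjoint copies of $H$ and $K$ by merging
their roots into one root.
\item $H^+$ is formed by joining a new vertex to the root of $H$ and making
the new vertex the root. We write $H^{(m)}$ for the result of doing this $m$
times.
\end{enumerate}
Every rooted tree is built from $\bullet$ by these operations. Indeed, it has
the form $H^+$ if its root has degree $1$, and the form $H \cdot K$ with
smaller $H$ and $K$ if its root has larger degree.

In Definition \ref{def:shift}, delete the edges of the path from $T_1$, and
let $H$ and $K$ be the components containing $u$ and $v$, rooted at $u$ and
$v$ respectively. Then
\begin{equation}
\label{eqn:shift}
T_1 = H \cdot U_1 \ \mbox{ and } \ T_2 = H \cdot U_2, \quad \mbox{where } \
U_1 = K^{(m)} \ \mbox{ and } \ U_2 = K \cdot \bullet^{(m)}.
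\end{equation}

\begin{remark}
\label{rem:same}
As unrooted trees, $U_1$ and $U_2$ are isomorphic. Each is $K$ with a path of
$m$ edges attached at its root. They differ only in which end of this path is
the root.
\end{remark}

\section{Matchings and rooted trees}
\label{sec:matchings}

Put $s = q^2$ and $w = x+1-s$, so that the diagonal entry of $xI + \sL_T^q$
at a vertex $v$ is $w + s\deg(v)$. Let $y$ be another variable. For a
matching $M$ of a tree $T$, let $V(M)$ be the set of vertices that it covers.
Define
$$\wt(M) = \big(s(y-1)\big)^{|M|} \prod_{v \notin V(M)} \big(w + s\deg(v)\big)
\quad \mbox{ and } \quad F_T = \sum_M \wt(M),$$
where the sum is over all matchings of $T$, including the empty one. If $T$
has $n$ vertices, then $F_T \in \RR[x,s,y]$ has degree at most $\nhalf$ in
$y$.

For $\lambda \vdash n$, let $\chi_{\lambda}(j)$ be the value of
$\chi_{\lambda}$ on a product of $j$ disjoint transpositions. On polynomials
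of degree at most $\nhalf$ in $y$, define an $\RR[x,s]$-linear map
$\Phi_{\lambda}$ by
$$\Phi_{\lambda}\big((y-1)^j\big) = \chi_{\lambda}(j)
\quad \mbox{ for } 0 \leq j \leq \nhalf.$$
The first part of the next lemma is the usual expansion of an immanant over
matchings, as in \cite[Section 3]{ns-gts}. The second part is the inequality
of Chan and Lam \cite{chan-lam-binom}.

\begin{lemma}
\label{lem:phi}
Let $T$ be a tree on $n$ vertices and let $\lambda \vdash n$. Then
\begin{enumerate}
\item[(a)] $\Phi_{\lambda}(F_T) = \sum_{r=0}^n c_{\lambda,r}^T(q)\, x^{n-r}$, and
\item[(b)] $\Phi_{\lambda}(y^i) \geq 0$ for $0 \leq i \leq \nhalf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $x$ by $-x$ in \eqref{eqn:coeffs} shows that the right hand
side equals $d_{\lambda}(xI + \sL_T^q)$. As $T$ has no cycles, a permutation
can contribute to this immanant only if it swaps the ends of the edges of
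some matching $M$ and fixes all other vertices. Each swap gives the factor
$(-q)^2 = s$, and each fixed vertex $v$ gives $w + s\deg(v)$. The character
value is $\chi_{\lambda}(|M|)$, so the contribution is
$\Phi_{\lambda}(\wt(M))$.

(b) Let $G \subseteq \SSS_n$ be the group generated by $i$ disjoint
transpositions. Exactly $\binom{i}{j}$ of its elements are products of $j$
disjoint transpositions. Expanding $y^i = (1+(y-1))^i$ gives
$$\Phi_{\lambda}(y^i) = \sum_{j=0}^i \binom{i}{j} \chi_{\lambda}(j)
= \sum_{\psi \in G} \chi_{\lambda}(\psi).$$
This is $|G|$ times the multiplicity of the trivial character in the
restriction of $\chi_{\lambda}$ to $G$.
\end{proof}

\subsection{Two polynomials of a rooted tree}

Let $H$ be a rooted tree whose root has degree $\delta_H$. Every matching
that avoids the root has the root's factor $w + s\delta_H$ in its weight. Let
$g_H$ be the total weight of these matchings with that factor left out. Let
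$e_H$ be the total weight of the matchings that cover the root. Then
$F_H = (w + s\delta_H) g_H + e_H$, that is,
\begin{equation}
\label{eqn:split}
F_H = w g_H + h_H, \quad \mbox{ where } \ h_H = s \delta_H g_H + e_H.
\end{equation}

\begin{lemma}
\label{lem:rec}
We have $g_{\bullet} = 1$ and $h_{\bullet} = 0$. For all rooted trees $H$
and $K$,
\begin{equation}
\label{eqn:glue}
g_{H \cdot K} = g_H g_K, \qquad h_{H \cdot K} = h_H g_K + g_H h_K,
\end{equation}
\begin{equation}
\label{eqn:extend}
\begin{pmatrix} g_{H^+} \\ h_{H^+} \end{pmatrix}
= N \begin{pmatrix} g_H \\ h_H \end{pmatrix}, \quad \mbox{ where } \
N = \begin{pmatrix} x+1 & 1 \\ s(x+y) & s \end{pmatrix}.
\end{equation}
Consequently, $g_H, h_H \in \RR^+[x,s,y]$ for every rooted tree $H$.
\end{lemma}

\begin{proof}
The tree $\bullet$ has only the empty matching, and $\delta_{\bullet} = 0$.
This gives the first claim.

A matching of $H \cdot K$ consists of a matching of $H$ and a matching of
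$K$, at most one of which covers the root. The vertices other than the root
keep their degrees. Thus $g_{H \cdot K} = g_H g_K$ and
$e_{H \cdot K} = e_H g_K + g_H e_K$. Since
$\delta_{H \cdot K} = \delta_H + \delta_K$, we get \eqref{eqn:glue}.

The matchings of $H^+$ that avoid the new root are the matchings of $H$, and
the degree of the old root has gone up by one. Hence
$$g_{H^+} = (w + s\delta_H + s) g_H + e_H = (x+1) g_H + h_H.$$
A matching that covers the new root consists of the new edge and a matching
of $H$ that avoids the old root, so $e_{H^+} = s(y-1) g_H$. As
$\delta_{H^+} = 1$,
$$h_{H^+} = s g_{H^+} + s(y-1) g_H = s(x+y) g_H + s h_H.$$
This proves \eqref{eqn:extend}. The last claim follows by induction, because
every rooted tree is built from $\bullet$ by the two operations and neither
\eqref{eqn:glue} nor \eqref{eqn:extend} contains a minus sign.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
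\label{sec:proof}

We first compute the exact change in $F_T$ under a shift.

\begin{lemma}
\label{lem:product}
Let $T_1, T_2, H, K$ and $m$ be as in \eqref{eqn:shift}, and let $(a,b)$ be
the first row of $N^m$. Then
$$F_{T_1} - F_{T_2} = b \, h_H h_K.$$
\end{lemma}

\begin{proof}
By \eqref{eqn:split} and \eqref{eqn:glue}, for $i = 1,2$ we have
$$F_{T_i} = w g_H g_{U_i} + g_H h_{U_i} + h_H g_{U_i}
= g_H F_{U_i} + h_H g_{U_i}.$$
The definition of $F$ does not involve a root, so $F_{U_1} = F_{U_2}$ by
Remark \ref{rem:same}. Therefore
$$F_{T_1} - F_{T_2} = h_H \, (g_{U_1} - g_{U_2}).$$
Applying \eqref{eqn:extend} $m$ times gives $g_{U_1} = a g_K + b h_K$ and
$g_{\bullet^{(m)}} = a$. By \eqref{eqn:glue}, $g_{U_2} = a g_K$. Hence
$g_{U_1} - g_{U_2} = b h_K$.
\end{proof}

\begin{proof} (Of Theorem \ref{thm:main})
Since $T_2$ covers $T_1$, the two trees have the form \eqref{eqn:shift}. By
Lemmas \ref{lem:phi}(a) and \ref{lem:product},
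\begin{equation}
\label{eqn:difference}
\sum_{r=0}^n \big( c_{\lambda,r}^{T_1}(q) - c_{\lambda,r}^{T_2}(q) \big) x^{n-r}
= \Phi_{\lambda}(F_{T_1} - F_{T_2}) = \Phi_{\lambda}(b \, h_H h_K).
\end{equation}
The entries of $N$ lie in $\RR^+[x,s,y]$, and hence so does $b$. By Lemma
\ref{lem:rec}, so do $h_H$ and $h_K$. By Lemma \ref{lem:phi}(b),
$\Phi_{\lambda}$ replaces each power of $y$ in their product by a
non-negative number. Thus \eqref{eqn:difference} lies in $\RR^+[x,s]$. As
$s = q^2$, the theorem follows.
\end{proof}

\begin{example}
Let $H = K = \bullet^+$ and $m = 2$. Then $T_1 = P_5$, and $T_2$ is the tree
with degrees $3,2,1,1,1$. Here $h_H = h_K = s(x+y)$ and $b = x+1+s$, so
$$F_{T_1} - F_{T_2} = s^2 (x+y)^2 (x+1+s).$$
For the determinant, $\Phi_{\lambda}$ is evaluation at $y=0$. For the
permanent, it is evaluation at $y=2$. When $q=1$, \eqref{eqn:difference}
equals $x^2(x+2)$ and $(x+2)^3$ in these two cases. The constant term $8$ of
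the latter is the difference between the Laplacian permanents $24$ and $16$
of the two trees.
\end{example}

\begin{remark}
At $y=0$, up to signs and the substitution of $-x$ for $x$, $h_H$ is the
auxiliary polynomial of Nagar \cite{nagar-eigen}, and Lemma
\ref{lem:product} is a form of his factorization. The coefficient of
$x^{n-r}y^i$ in $F_T$ is the polynomial denoted $a_{r,i}^T(q)$ in
\cite{ns-gts}, by the binomial identity in Section 3 of that paper. So Lemmas
\ref{lem:rec} and \ref{lem:product} also give
$a_{r,i}^{T_1}(q) - a_{r,i}^{T_2}(q) \in \RR^+[q^2]$, which is the
consequence of the injection that is used in \cite{ns-gmf}.
\end{remark}

\section{The cases of equality}
\label{sec:equality}

Write $\beta_i = \Phi_{\lambda}(y^i)$. In this section only, we use a further
result of Chan and Lam \cite{chan-lam-binom} (see also
\cite[Section 2]{ns-gmf}): for $0 \leq i \leq \nhalf$, we have $\beta_i = 0$
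if and only if $\lambda$ has more than $n-i$ parts.

\begin{corollary}
\label{cor:equality}
Let $T_2$ cover $T_1$ in $\GTS_n$. The polynomials $c_{\lambda,r}^{T_1}(q)$
and $c_{\lambda,r}^{T_2}(q)$ are equal in each of the following cases:
\begin{enumerate}
\item[(i)] $r \leq 1$;
\item[(ii)] $r = n-1$ and $\lambda = 1^n$;
\item[(iii)] $r = n$ and $\lambda$ is $1^n$ or $2,1^{n-2}$.
\end{enumerate}
In all other cases, $c_{\lambda,r}^{T_1}(q) > c_{\lambda,r}^{T_2}(q)$ for
every real $q \neq 0$.
\end{corollary}

\begin{proof}
We have $c_{\lambda,0}^T(q) = \chi_{\lambda}(0)$ and
$c_{\lambda,1}^T(q) = \chi_{\lambda}(0)(n + (n-2)q^2)$ for every tree $T$,
which settles (i). By induction, Lemma \ref{lem:rec} shows that $x+y$ divides
$h_H$ and $h_K$. Thus every monomial $x^{n-r} y^i s^k$ of $b\, h_H h_K$ has
$(n-r) + i \geq 2$. In cases (ii) and (iii), $\beta_i = 0$ for all such $i$,
so equality follows from \eqref{eqn:difference}.

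For the other cases, we look at the lowest power of $s$. As $T_1$ and $T_2$
are not isomorphic, $\delta_H$ and $\delta_K$ are positive and $n \geq 4$.
Let $|H|$ be the number of vertices of $H$. From the definition of $h_H$,
$$h_H \equiv s\delta_H (x+1)^{|H|-1} + \delta_H\, s(y-1)(x+1)^{|H|-2}
= s\delta_H (x+y)(x+1)^{|H|-2} \pmod{s^2},$$
and likewise for $K$. Setting $s=0$ in $N$ gives
$b \equiv (x+1)^{m-1} \pmod{s}$. Since $n = |H|+|K|+m-1$, the coefficient of
$s^2$ in $b\, h_H h_K$ is $\delta_H \delta_K (x+y)^2 (x+1)^{n-4}$. By
\eqref{eqn:difference}, the coefficient of $q^4$ in
$c_{\lambda,r}^{T_1}(q) - c_{\lambda,r}^{T_2}(q)$ is therefore
$$\delta_H \delta_K \left[ \beta_0 \binom{n-4}{r-2}
+ 2\beta_1 \binom{n-4}{r-3} + \beta_2 \binom{n-4}{r-4} \right].$$
Outside (i)--(iii), the first term is positive if $2 \leq r \leq n-2$, the
second if $r = n-1$, and the third if $r = n$. By Theorem \ref{thm:main}, the
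remaining powers of $q^2$ have non-negative coefficients, so the difference
is positive for real $q \neq 0$.
\end{proof}

\end{document}
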